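\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\II{{\mathcal I}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
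\DeclareMathOperator{\Tors}{Tors}

\title[Fano varieties with prescribed Brauer--Manin obstruction]{Fano varieties with prescribed\\ Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a number field, every finite abelian group is the Brauer group modulo constants of a smooth Fano variety, and that the set of values of the Brauer--Manin pairing can be prescribed arbitrarily as well. The examples are hypersurfaces in quotients of affine space by non-split tori. We also prove that over any field, every torsor under a torus is stably birational to a smooth toric Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. Manin \cite{Manin} observed that evaluating Brauer classes at adelic points gives a map
\[
\beta_X\colon X(\mathbf A_k)\longrightarrow \Hom\bigl(\Br(X)/\Br(k),\QQ/\ZZ\bigr)
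\]
which vanishes on $X(k)$. If $0$ is not in the image of $\beta_X$, then $X$ has no rational point. If the image contains a non-zero element, then weak approximation fails.

The obstruction has been studied most closely for Fano varieties, and in the familiar examples the group $\Br(X)/\Br(k)$ is small. For del Pezzo surfaces the possible groups have been listed, and they all have exponent at most $6$ \cite{Corn}. For smooth complete intersections of dimension at least $3$ in projective space, the group is zero \cite[Appendix A]{PV}. Products and Weil restrictions of these varieties only give groups killed by $60$, and we know of no Fano variety in the literature for which the group has an element of prime order $p\ge 7$. This raises the question of which groups, and which obstructions, are compatible with an ample anticanonical class. We show that all of them are.

\begin{theorem}\label{main1}
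Let $k$ be a number field, $A$ a finite abelian group, and $B$ a non-empty subset of $\Hom(A,\QQ/\ZZ)$. Then there are a Fano variety $X$ over $k$ and an isomorphism $\Br(X)/\Br(k)\cong A$ under which the image of $\beta_X$ is exactly $B$.
\end{theorem}

For instance, if $A\neq 0$ and $B$ consists of all non-zero characters, then $X$ violates the Hasse principle, and no proper subgroup of $A$ explains the failure. The Fano index of $X$ can be taken arbitrarily large.

Without the Fano condition, results of this type are known. Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt \cite{Berg} constructed conic bundles over $\PP^1$ with $A=(\ZZ/2)^n$ for which the obstruction requires the whole group. Liang and Liu \cite{LL} treated arbitrary finite abelian groups, using fibrations defined by norm equations. Those constructions give no control of the anticanonical class.

Our $X$ is a hypersurface in a smooth compactification of a torus. The Brauer groups of such compactifications are well understood \cite{CTS}, but the compactifications are produced by subdividing fans, and are usually far from Fano. The second theorem says that this can always be repaired by adding variables.

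\begin{theorem}\label{main2}
Let $k$ be any field and $E$ a torsor under a $k$-torus. Then $E$ is stably birational over $k$ to a toric Fano variety $Y$. If $k\subset\CC$, then $Y$ can be chosen so that $Y(\CC)$ admits a K\"ahler--Einstein metric.
\end{theorem}

Toric del Pezzo surfaces satisfy the Hasse principle and are rational as soon as they have a point. In higher dimensions, Voskresenski\u{\i} and Klyachko \cite{VK} used particular toric Fano varieties to prove rationality results for tori. By Theorem \ref{main2}, the existence of a Fano model places no restriction at all on the stable birational type. In particular, there is a toric Fano variety of dimension $27$ over $\QQ$ which violates the Hasse principle (see Section \ref{sec:27}).

The proof of Theorem \ref{main2} repeats the weights in the quotient presentation of a toric variety. For split tori, this operation is Ewald's canonical extension \cite{Ewald}, also known as the simplicial wedge \cite{BBCG,CP}, and repeated weights appear in Efimov's toric Fano examples \cite{Efimov}. Obtaining a cohomology class from a quotient presentation and carrying it to a section by the Lefschetz theorem is the method of Godeaux and Serre. Ottem and Rennemo \cite{OR} used it to construct complex Fano varieties with Brauer group $\ZZ/2$. As in \cite{Berg}, we control $\beta_X$ by prescribing the local evaluation maps.

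The difficulty in Theorem \ref{main1} is that the hypersurface must have large enough degree to confine its $p$-adic points to a small set, and small enough degree to be Fano. Both demands can be met, because the index of our toric varieties grows linearly with the dimension, while anisotropic $p$-adic forms in $n$ variables exist in degree about $\sqrt n$.

Section \ref{sec:toric} constructs the toric Fano varieties and proves Theorem \ref{main2}, in the more precise form of Theorem \ref{precise2}. Section \ref{sec:cohomology} computes their Brauer groups, those of their hypersurfaces, and the local evaluation maps. Section \ref{sec:examples} gives toric counterexamples to the Hasse principle. In Section \ref{sec:proof} we choose the hypersurface and prove Theorem \ref{main1}, in the more precise form of Theorem \ref{precise1}.

\subsection{Notation}
We write $\bar k$ for a separable closure of $k$, and put $\Gamma=\Gal(\bar k/k)$ and $\overline X=X_{\bar k}$. A Fano variety is a smooth, projective, geometrically integral variety with $-K_X$ ample. Its index is the largest integer dividing $K_X$ in $\Pic(\overline X)$.

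A toric variety over $k$ is a normal equivariant compactification of a torsor under a $k$-torus. A torus is quasi-trivial if its character group has a basis permuted by $\Gamma$. Such a torus is an open subset of an affine space, and its first Galois cohomology vanishes over every extension of $k$.

We write $\Br(X)/\Br(k)$ for the cokernel of $\Br(k)\to\Br(X)$, and $A^\vee$ for $\Hom(A,\QQ/\ZZ)$. For split toric varieties we follow \cite{CLS}.

\section{Tori and their Fano models}\label{sec:toric}

In this section $k$ is arbitrary. Let $T$ be a $k$-torus of positive dimension, with character lattice $M$ and cocharacter lattice $N$.

\subsection{Invariant fans}
Let $\Sigma$ be a smooth projective fan in $N_\RR$ which is invariant under $\Gamma$ and under $-1$. Such a fan exists, since every finite subgroup of $\GL(N)$ preserves some smooth projective fan \cite{CTHS}. Let $R\subset N$ be the set of primitive generators of its rays. We define a $\Gamma$-lattice $\Lambda$ by the exact sequence
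\begin{equation}\label{eq:Lambda}
0\longrightarrow M\longrightarrow \ZZ^R\longrightarrow \Lambda\longrightarrow 0,
\end{equation}
where the first map is $u\mapsto(\langle u,\rho\rangle)_{\rho\in R}$. Thus $\Lambda$ is the geometric Picard group of the toric variety of $\Sigma$.

\begin{definition}
A vector $m=(m_\rho)\in\ZZ^R$ is \emph{admissible} if it has positive entries, is invariant under $\Gamma$ and $-1$, and defines an ample divisor on the toric variety of $\Sigma$.
\end{definition}

The last condition says that the polytope
\[
\Delta=\{u\in M_\RR \mid \langle u,\rho\rangle\ge -m_\rho \text{ for all }\rho\in R\}
\]
has one vertex for each maximal cone $\sigma$, and that at this vertex equality holds exactly for the $\rho\in\sigma$. A positive multiple of an admissible vector is admissible.

\begin{lemma}\label{lem:admissible}
Admissible vectors exist.
\end{lemma}

\begin{proof}
Choose a lattice polytope with normal fan $\Sigma$, and let $\Delta$ be the Minkowski sum of its images under the finite group generated by $-1$ and the image of $\Gamma$. Then $\Delta$ is invariant under this group and has normal fan $\Sigma$. It is full-dimensional and centrally symmetric, so $0$ is an interior point. Hence the integers $m_\rho=-\min_{u\in\Delta}\langle u,\rho\rangle$ are positive, and they form an admissible vector.
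\end{proof}

\subsection{Repeating the weights}
Let $m$ be admissible. Put
\[
I=\{(\rho,j)\mid \rho\in R,\ 1\le j\le m_\rho\},
\]
with $\Gamma$ acting on the first entry. Define a $\Gamma$-lattice and a $\Gamma$-invariant polyhedron by
\begin{align*}
M_m&=\Bigl\{(u,t)\in M\oplus\ZZ^I \Bigm| \textstyle\sum_j t_{\rho,j}=\langle u,\rho\rangle\text{ for all }\rho\in R\Bigr\},\\
\Delta_m&=\bigl\{(u,t)\in (M_m)_\RR \bigm| t_i\ge -1\text{ for all } i\in I\bigr\}.
\end{align*}
Forgetting the coordinates $t_{\rho,1}$ is an equivariant isomorphism from $M_m$ to the direct sum of $M$ and a permutation module. So the torus $T_m$ with character lattice $M_m$ is a product
\begin{equation}\label{eq:Tm}
T_m\cong T\times Q,\qquad Q\text{ quasi-trivial}.
\end{equation}

\begin{proposition}\label{prop:fano}
The polyhedron $\Delta_m$ is a full-dimensional lattice polytope. Its toric variety over $\bar k$ is smooth, has one boundary divisor $D_i$ for each $i\in I$, and has ample anticanonical class.
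\end{proposition}

\begin{proof}
Write $y_i=t_i+1$. Then $\Delta_m$ is given by
\begin{equation}\label{eq:slack}
y_i\ge 0\quad(i\in I),\qquad \sum_j y_{\rho,j}=\langle u,\rho\rangle+m_\rho\quad(\rho\in R).
\end{equation}
It projects onto $\Delta$, and each $y_i$ is bounded on it, so it is a polytope. The origin is an interior point.

Let $p=(u,t)$ be a vertex. For each $\rho$, at most one of the numbers $y_{\rho,j}(p)$ is positive. Otherwise we could add a small number of either sign to one of them and subtract it from another, staying inside $\Delta_m$. So there are indices $j(\rho)$ such that $p$ lies on the face
\[
\{y_{\rho,j}=0\text{ for all }\rho\text{ and all }j\neq j(\rho)\}.
\]
By \eqref{eq:slack}, this face projects isomorphically onto $\Delta$. Hence $u$ is the vertex of $\Delta$ belonging to some maximal cone $\sigma$. Conversely, every choice of $\sigma$ and of indices $j(\rho)$ gives a vertex of $\Delta_m$.

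The set of $i\in I$ with $y_i(p)=0$ is
\[
J_p=\{(\rho,j)\mid \rho\in\sigma\}\ \cup\ \{(\rho,j)\mid \rho\notin\sigma,\ j\ne j(\rho)\}.
\]
We claim that $(t_i)_{i\in J_p}\colon M_m\to\ZZ^{J_p}$ is an isomorphism. Suppose that integers $t_i$ are given for $i\in J_p$. The $\rho\in R\cap\sigma$ form a basis of $N$, so the defining equations of $M_m$ for these $\rho$ determine a unique element of $M$. The equation for each $\rho\notin\sigma$ then determines the integer $t_{\rho,j(\rho)}$. This proves the claim.

It follows that $p$ is a lattice point and that the normal cone at $p$ is smooth. Every $i\in I$ lies in some $J_p$, so the inequalities $t_i\ge -1$ define distinct facets, with primitive inner normals $t_i$. Therefore $\Delta_m$ is the polytope of the divisor $\sum_i D_i$. This divisor is anticanonical, and it is ample because the fan is the normal fan of $\Delta_m$.
\end{proof}

\begin{definition}\label{def:Y}
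Let $Y_m$ be the $k$-variety obtained from the toric variety of $\Delta_m$ by Galois descent along the action of $\Gamma$ on $M_m$. For a $T$-torsor $E$, let $Y_{m,E}=Y_m\times^T E$ be its twist, where $T$ acts through \eqref{eq:Tm}.
\end{definition}

Both descents are effective, since the varieties are projective. The variety $Y_m$ contains $T_m$ as an open subset, and $Y_{m,E}$ contains $E\times Q$.

\begin{lemma}\label{lem:pic}
Let $Y$ be $Y_m$ or $Y_{m,E}$. Then $\dim Y=\sum_\rho m_\rho-\rk\Lambda$, and there is an isomorphism of $\Gamma$-modules $\Pic(\overline Y)\cong\Lambda$ taking $-K_Y$ to the class of $m$. If $m=ra$ with $a$ admissible, then $-K_Y=rL$ for a very ample line bundle $L$ defined over $k$.
\end{lemma}

\begin{proof}
The group $\Pic(\overline Y)$ is the cokernel of the injection $M_m\to\ZZ^I$ given by $(u,t)\mapsto t$. Twisting by $E$ does not change the action of $\Gamma$ on the divisors $D_i$. Summing over $j$ gives a surjection $\ZZ^I\to\ZZ^R$, and $M_m$ is by definition the preimage of $M$. Hence $\ZZ^I/M_m\cong\Lambda$, and $\sum_iD_i$ maps to the class of $m$. This also gives the dimension.

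For the last claim, take $L=\OO(\sum_\rho a_\rho D_{\rho,1})$. This divisor is defined over $k$, and an ample divisor on a smooth complete toric variety is very ample.
\end{proof}

We can now prove Theorem \ref{main2}.

\begin{theorem}\label{precise2}
Let $E$ be a $T$-torsor, $a$ an admissible vector, and $r\ge 1$. Then $Y=Y_{ra,E}$ is a toric Fano variety of index divisible by $r$, which is $k$-birational to the product of $E$ and an affine space. If $k\subset\CC$, then $Y(\CC)$ admits a K\"ahler--Einstein metric.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:fano} and Lemma \ref{lem:pic}, as $Y$ contains $E\times Q$.

By \cite{BS}, a complex toric Fano variety is K\"ahler--Einstein if no non-zero character is fixed by all lattice automorphisms of its anticanonical polytope. Here these automorphisms include the permutations of the index $j$ for each $\rho$, and the involution $(u,(t_{\rho,j}))\mapsto(-u,(t_{-\rho,j}))$. A fixed character has $u=0$. For each $\rho$, its coordinates $t_{\rho,j}$ are then equal and have sum zero, so they vanish.
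\end{proof}

\subsection{The varieties $Y_m$ as quotients}\label{sec:quotient}
Let $S$ and $P$ be the tori with character lattices $\Lambda$ and $\ZZ^I$. The proof of Lemma \ref{lem:pic} gives an exact sequence
\begin{equation}\label{eq:resolution}
1\longrightarrow S\longrightarrow P\longrightarrow T_m\longrightarrow 1,
\end{equation}
in which $P$ is quasi-trivial.

Let $\overline U\subset\AA^I_{\bar k}$ be the union, over the vertices $p$ of $\Delta_m$, of the open sets $\{x_i\ne0\text{ for all }i\notin J_p\}$. Cox's construction \cite[Chapter 5]{CLS} makes $\overline U\to\overline{Y}_m$ a torsor under $\overline S$. The construction is compatible with the permutation action of $\Gamma$ on $I$, so it descends to an $S$-torsor
\[
U\longrightarrow Y_m .
\]
Its restriction over $T_m$ is the map $P\to T_m$ of \eqref{eq:resolution}. It is a universal torsor, which means that sending a character of $\overline S$ to the associated line bundle gives an isomorphism $\Lambda\to\Pic(\overline Y_m)$.

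\section{Cohomology computations}\label{sec:cohomology}

From now on $k$ is a number field. We first choose a torus with $H^1(k,\Lambda)\cong A$. We then use the torsor $U$ to turn the elements of this group into Brauer classes on $Y_m$ and its hypersurfaces.

\subsection{Norm one tori}\label{sec:normone}
The next lemma is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. We include the short proof.

\begin{lemma}\label{lem:H1}
Let $K/k$ be a Galois extension with group $G\neq 1$, and let $T$ be its norm one torus. For every subgroup $H\subset G$ we have $H^1(H,\Lambda)\cong H^3(H,\ZZ)$.
\end{lemma}

\begin{proof}
Here $M=\ZZ[G]/\ZZ$, so $H^2(H,M)\cong H^3(H,\ZZ)$. Since $H^1(H,\ZZ^R)=0$, the sequence \eqref{eq:Lambda} identifies $H^1(H,\Lambda)$ with the kernel of
\[
H^2(H,M)\longrightarrow H^2(H,\ZZ^R).
\]
By Shapiro's lemma the target is a sum of groups $\Hom(H_\rho,\QQ/\ZZ)$, where $H_\rho$ is the stabiliser of $\rho$. So an element of the target vanishes if its restriction to every cyclic subgroup $C\subset H$ does. But $H^2(C,M)\cong H^3(C,\ZZ)=0$, so the displayed map is zero.
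\end{proof}

By the K\"unneth formula, $H^3((\ZZ/n)^2,\ZZ)\cong\ZZ/n$. We need two kinds of extensions with this Galois group.

\begin{lemma}\label{lem:fields}
For every $n\ge1$ there are Galois extensions $K/k$ with group $(\ZZ/n)^2$ of each of the following types.
\begin{enumerate}[\rm(a)]
\item The decomposition group at some finite place $w_0$ is the whole group.
\item All decomposition groups are cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $\ell\equiv1\pmod n$, let $F_\ell$ be the subfield of $\QQ(\zeta_\ell)$ of degree $n$. Let $k'$ be the Galois closure of $k(\zeta_n)$ over $\QQ$, and fix a prime $\ell\nmid n$ which splits completely in $k'$. Then $F_\ell$ is linearly disjoint from $k'$, since it is totally ramified at $\ell$.

By Chebotarev's theorem we can choose a prime $q\nmid n\ell$ which, in case (a), splits completely in $k'$ and is inert in $F_\ell$, and in case (b), splits completely in $k'F_\ell(\ell^{1/n})$. Put $F=F_\ell F_q$. Its Galois group $(\ZZ/n)^2$ is generated by the inertia groups at $\ell$ and $q$. As $k$ is unramified at these primes, $F\cap k=\QQ$, and $K=Fk$ has group $(\ZZ/n)^2$ over $k$.

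In case (a), $F$ has local degree $n^2$ at $q$, and we take for $w_0$ any place of $k$ over $q$. In case (b), $q$ splits completely in $F_\ell$, and $\ell$ splits completely in $F_q$ because it is an $n$-th power modulo $q$. So the decomposition groups of $F$ at $\ell$ and $q$ are cyclic. All other places are unramified or archimedean.
\end{proof}

Now write $A=\bigoplus_i\ZZ/n_i$ with all $n_i\ge 2$, let $n$ be the exponent of $A$, and let $K$ be an extension as in Lemma \ref{lem:fields}. Let $K_i\subset K$ be the subfield with Galois group $(\ZZ/n_i)^2$, and let $T_i$ be its norm one torus. We put
\begin{equation}\label{eq:torus}
T=\GG_{\mathrm m}\times\prod_iT_i,
\end{equation}
and take for $\Sigma$ a product of fans for the factors. The factor $\GG_{\mathrm m}$ only serves to make $\dim T$ positive when $A=0$.

\begin{proposition}\label{prop:H1}
For the torus \eqref{eq:torus} we have $H^1(k,\Lambda)\cong A$. Let $w$ be a place of $k$. If the decomposition group of $w$ in $K$ is cyclic, then $H^1(k_w,\Lambda)=0$. If it is the whole group, then $H^1(k,\Lambda)\to H^1(k_w,\Lambda)$ is an isomorphism.
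\end{proposition}

\begin{proof}
We have $\Lambda=\ZZ\oplus\bigoplus_i\Lambda_i$, where $\Lambda_i$ is the lattice attached to $T_i$. The first cohomology of a lattice can be computed on any finite quotient through which the Galois group acts. Now apply Lemma \ref{lem:H1} to $\Gal(K_i/k)$ and to its decomposition groups.
\end{proof}

We fix an identification $A=H^1(k,\Lambda)$.

\subsection{Brauer classes on $Y_m$}
Let $m$ be admissible and put $Y=Y_m$. The pairing $\Lambda\otimes S\to\GG_{\mathrm m}$ and the class $[U]\in H^1(Y,S)$ give a homomorphism
\[
A\longrightarrow\Br(Y),\qquad \lambda\longmapsto\alpha_\lambda=\lambda\cup[U].
\]
The class $\alpha_\lambda$ vanishes over $\bar k$. Since $U$ is a universal torsor, the image of $\alpha_\lambda$ in $H^1(k,\Pic(\overline Y))\cong A$ under the Hochschild--Serre spectral sequence is $\lambda$, up to a universal sign \cite[Theorem 4.1.1]{Sko}.

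For a place $w$, define
\[
\ev_w\colon Y(k_w)\longrightarrow A^\vee,\qquad \ev_w(y)(\lambda)=\inv_w\bigl(\alpha_\lambda(y)\bigr).
\]
Evaluation of a Brauer class is locally constant, so $\ev_w$ is locally constant.

\begin{proposition}\label{prop:ev}
Suppose that $K$ is of type {\rm(a)}.
\begin{enumerate}[\rm(1)]
\item For every $w$, the identity element $1\in T_m(k)$ satisfies $\ev_w(1)=0$.
\item If $w$ is archimedean or unramified in $K$, then $\ev_w$ is identically zero.
\item The map $\ev_{w_0}$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\alpha_\lambda(y)=\lambda_w\cup[U_y]$, where $\lambda_w\in H^1(k_w,\Lambda)$ is the restriction of $\lambda$ and $[U_y]\in H^1(k_w,S)$ is the class of the fibre. The fibre $U_1=S$ is trivial, which gives (1). In case (2), we have $\lambda_w=0$ by Proposition \ref{prop:H1}.

For (3), put $w=w_0$. On $T_m(k_w)$, the map $y\mapsto[U_y]$ is the boundary map of \eqref{eq:resolution}. It is onto $H^1(k_w,S)$, because $H^1(k_w,P)=0$. By local Tate--Nakayama duality \cite[Chapter I, \S2]{Milne}, the cup product identifies $H^1(k_w,S)$ with $H^1(k_w,\Lambda)^\vee$. This group is $A^\vee$ by Proposition \ref{prop:H1}.
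\end{proof}

\subsection{Brauer groups of hypersurfaces}

\begin{proposition}\label{prop:lefschetz}
Suppose that $\dim Y\ge4$, and let $X\subset Y$ be a smooth ample divisor defined over $k$. Then $\lambda\mapsto\alpha_\lambda|_X$ induces an isomorphism $A\cong\Br(X)/\Br(k)$.
\end{proposition}

\begin{proof}
Embed $\bar k$ in $\CC$. By the Lefschetz hyperplane theorem, $\overline X$ is connected, the restriction $\Pic(\overline Y)\to\Pic(\overline X)$ is an isomorphism, $H^2(X,\OO_X)=0$, and $H_2(X(\CC),\ZZ)\cong H_2(Y(\CC),\ZZ)$. The last group is torsion free, so
\[
\Br(\overline X)\cong\Tors H^3(X(\CC),\ZZ)=0.
\]
The Hochschild--Serre spectral sequence therefore gives an injection
\[
\Br(X)/\Br(k)\longrightarrow H^1(k,\Pic(\overline X))\cong A.
\]
By functoriality it takes $\alpha_\lambda|_X$ to $\pm\lambda$.
\end{proof}

\section{The varieties $Y_{m,E}$}\label{sec:examples}

Before passing to hypersurfaces, we record what the twists of Definition \ref{def:Y} give on their own. This section is not needed for Theorem \ref{main1}.

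\subsection{Locally trivial torsors}
The following lemma is standard; compare \cite{VK}.

\begin{lemma}\label{lem:points}
The variety $Y_{m,E}$ has a $k$-point if and only if $E$ does.
\end{lemma}

\begin{proof}
One direction is clear. If $Y_{m,E}$ has a $k$-point, then a general arc through this smooth point gives a $k((z))$-point of $E\times Q$. Let $k'/k$ be a finite Galois extension splitting $T$, with group $G$. The class of $E$ in $H^1(G,N\otimes k'^*)$ then vanishes in $H^1(G,N\otimes k'((z))^*)$. Taking the leading coefficient is a $G$-equivariant retraction $k'((z))^*\to k'^*$, so the class of $E$ is zero.
\end{proof}

\begin{proposition}\label{prop:toricHasse}
For every finite abelian group $A\neq0$ there is a toric Fano variety $Y$ over $k$ with $\Br(Y)/\Br(k)\cong A$ which violates the Hasse principle.
\end{proposition}

\begin{proof}
Take $T$ as in \eqref{eq:torus}, with $K$ of type (b), and put $G=\Gal(K_1/k)$. By Tate's theorem \cite[Chapter VII, \S11.4]{CF}, the group of everywhere locally trivial $T_1$-torsors is dual to the kernel of $H^3(G,\ZZ)\to\prod_wH^3(G_w,\ZZ)$. All the decomposition groups $G_w$ are cyclic, so this kernel is $\ZZ/n_1$. Hence there is a non-trivial $T$-torsor $E$ with points over every completion.

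By Lemma \ref{lem:points}, $Y=Y_{m,E}$ violates the Hasse principle. Since $\overline Y$ is rational and $H^3(k,\bar k^*)=0$, we have $\Br(Y)/\Br(k)\cong H^1(k,\Lambda)\cong A$.
\end{proof}

\subsection{The case of a quartic extension}\label{sec:27}
Let $T$ be the norm one torus of a field extension of degree $4$. Its cocharacter lattice $\{x\in\ZZ^4\mid\sum x_i=0\}$ is identified by the map $x\mapsto(x_1+x_2,\,x_1+x_3,\,x_1+x_4)$ with
\[
N=\{v\in\ZZ^3\mid v_1+v_2+v_3\text{ is even}\},
\]
on which $\Gamma$ acts by signed permutations.

Divide each face of the octahedron $|v_1|+|v_2|+|v_3|=2$ into four triangles by joining the midpoints of its edges, and let $\Sigma$ be the fan over this triangulation. Its $18$ rays are spanned by the $6$ vertices and the $12$ midpoints. The corners of each triangle have determinant $\pm2$, so $\Sigma$ is smooth with respect to $N$. Up to signed permutations there are two wall relations:
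\[
(1,0,1)+(1,0,-1)=(2,0,0),\qquad (2,0,0)+(0,1,1)=(1,1,0)+(1,0,1).
\]
Let $a_\rho=3$ at the vertices and $a_\rho=2$ at the midpoints. The corresponding divisor has degrees $2+2-3=1$ and $3+2-2-2=1$ on the invariant curves. So $a$ is admissible, and its class in $\Lambda$ is primitive. We have $\sum_\rho a_\rho=42$ and $\rk\Lambda=15$.

\begin{proposition}
For every $r\ge1$ there is a K\"ahler--Einstein toric Fano variety over $\QQ$, of dimension $42r-15$ and index $r$, which violates the Hasse principle.
\end{proposition}

\begin{proof}
The number $25$ is a norm from $K=\QQ(\sqrt{13},\sqrt{17})$ everywhere locally, but not globally \cite[Exercise 5]{CF}. Let $E$ be the torsor $N_{K/\QQ}(z)=25$. Then $Y_{ra,E}$ has the stated properties by Theorem \ref{precise2} and Lemmas \ref{lem:pic} and \ref{lem:points}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof}

We begin with a local statement, which produces hypersurfaces of small degree on which a locally constant function takes a prescribed set of values. We will use the standard fact that if $L$ is very ample and $Z$ is a finite subscheme of degree at most $e$, then $\II_Z\otimes L^{d}$ is globally generated for all $d\ge e$.

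\begin{proposition}\label{prop:local}
Let $Y$ be a smooth projective variety of positive dimension over a $p$-adic field $k_w$, with a very ample line bundle $L$. Let $f$ be a locally constant function on $Y(k_w)$, and let $C$ be a non-empty subset of its image. Let $W\subset Y$ be a finite reduced subscheme with $f(W(k_w))\subset C$. Let $e$ and $\delta$ be positive integers with
\[
e\ge \deg W+|C|,\qquad \delta^2>\dim Y.
\]
Then there is a non-empty $p$-adically open subset $\Omega\subset H^0(Y,\II_W\otimes L^{e\delta})$ such that
\[
f\bigl(\{y\in Y(k_w)\mid F(y)=0\}\bigr)=C\qquad\text{for all }F\in\Omega.
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of sections $F$ with the following two properties.
\begin{enumerate}[(i)]
\item $F$ has no zero on the set $Y(k_w)\smallsetminus f^{-1}(C)$.
\item For each $c\in C$ there is a point of $f^{-1}(c)$ at which $F$ vanishes and has non-zero differential.
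\end{enumerate}
Condition (i) is open because the set in question is compact. Condition (ii) is open by the implicit function theorem. Every $F\in\Omega$ has the required property, so it remains to show that $\Omega$ is non-empty.

Choose a point $y_c\in f^{-1}(c)$ for each $c\in C$, and let $Z$ be the reduced union of $W$ and these points. Then $\deg Z\le e$ and $f(Z(k_w))=C$. Put $n=\dim Y$. As $\II_Z\otimes L^e$ is globally generated and $k_w$ is infinite, there are sections $g_0,\dots,g_n$ of this sheaf, defined over $k_w$, with no common zero outside $Z$.

There is a central division algebra of degree $\delta$ over $k_w$. Its reduced norm is a form of degree $\delta$ in $\delta^2\ge n+1$ variables with no non-trivial zero over $k_w$. Restricting it to a subspace gives such a form $\Phi$ in $n+1$ variables. Put
\[
F_0=\Phi(g_0,\dots,g_n)\in H^0(Y,\II_Z^{\delta}\otimes L^{e\delta}).
\]
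The zeros of $F_0$ in $Y(k_w)$ are exactly the points of $Z(k_w)$, so $F_0$ satisfies (i). Since $\delta\ge2$, the differential of $F_0$ vanishes at each $y_c$.

The sheaf $\II_Z\otimes L^{e\delta}$ is globally generated, so it has a section $F_1$ with non-zero differential at every $y_c$. For all sufficiently small $\epsilon\in k_w^*$, the section $F_0+\epsilon F_1$ vanishes on $W$ and satisfies both (i) and (ii).
\end{proof}

Theorem \ref{main1} is contained in the following statement.

\begin{theorem}\label{precise1}
Let $k$ be a number field, $A$ a finite abelian group, and $B\subset A^\vee$ a non-empty subset. For every sufficiently large integer $\delta$ there is a Fano variety $X$ over $k$, of index divisible by $\delta$, with the following properties.
\begin{enumerate}[\rm(1)]
\item $X$ has points over every completion of $k$, and a zero-cycle of degree $1$.
\item There is an isomorphism $\Br(X)/\Br(k)\cong A$ under which $\beta_X$ has image $B$.
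\item $X$ has a $k$-point if and only if $0\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The ambient variety.} Take $T$ as in \eqref{eq:torus}, with $K$ of type (a), and fix an admissible vector $a$. Put $e=|B|+10$, and let $\delta$ be any integer with
\[
\delta>(e+1)\sum_\rho a_\rho .
\]
Let $m=(e+1)\delta a$ and $Y=Y_m$. By Lemma \ref{lem:pic}, there is a very ample line bundle $L$ on $Y$ with
\begin{equation}\label{eq:numerics}
-K_Y=(e+1)\delta L,\qquad\text{and}\qquad \dim Y<(e+1)\delta\sum_\rho a_\rho<\delta^2 .
\end{equation}
The torus $Q$ in \eqref{eq:Tm} has dimension $\sum_\rho(m_\rho-1)\ge4$, so $\dim Y\ge 4$.

\smallskip
\emph{A finite subscheme.} By weak approximation, choose $c_1,c_2\in k^*$ which are linearly independent in $k_w^*/k_w^{*2}$ for $w=w_0$ and for every finite place $w$ ramified in $K$. Let $\Pi$ be the set of all places at which $c_1$ and $c_2$ are independent. These places are non-archimedean and ramified in $k(\sqrt{c_1},\sqrt{c_2})$, so $\Pi$ is finite. For a place $w$, one of $c_1,c_2,c_1c_2$ is a square in $k_w$ if and only if $w\notin\Pi$. By weak approximation again, choose a cubic extension $k_3/k$ such that $k_3\otimes_k k_w$ is a field for all $w\in\Pi$.

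The variety $Y$ contains $Q$, and hence a dense open subset of an affine line. So it has closed points with residue fields
\[
k(\sqrt{c_1}),\qquad k(\sqrt{c_2}),\qquad k(\sqrt{c_1c_2}),\qquad k_3 .
\]
Let $W$ be the union of four such points, together with the point $1\in T_m(k)$ if $0\in B$. Then $\deg W\le10$. For $w\notin\Pi$, the set $W(k_w)$ is non-empty. For $w\in\Pi$, it is $\{1\}$ if $0\in B$, and empty otherwise.

\smallskip
\emph{The hypersurface.} Let $V=H^0(Y,\II_W\otimes L^{e\delta})$. Put $B_{w_0}=B$, and $B_w=\{0\}$ for the other $w\in\Pi$. By Proposition \ref{prop:ev}, for each $w\in\Pi$ the set $B_w$ is contained in the image of $\ev_w$ and contains $\ev_w(W(k_w))$. By \eqref{eq:numerics}, we may apply Proposition \ref{prop:local} with $f=\ev_w$ and $C=B_w$. This gives non-empty open sets $\Omega_w\subset V\otimes_kk_w$ for $w\in\Pi$.

The sheaf $\II_W\otimes L^{e\delta}$ is globally generated. A general section therefore defines a divisor which is smooth away from $W$ by Bertini's theorem, and smooth along $W$ because the differential of the section does not vanish there. By weak approximation, the elements of $V$ which lie in every $\Omega_w$ are Zariski dense in $V$. So one of them has a smooth zero locus $X\subset Y$. By \eqref{eq:numerics} and adjunction,
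\[
-K_X=\delta L|_X ,
\]
so $X$ is a Fano variety of index divisible by $\delta$.

\smallskip
\emph{Verification.} For $w\notin\Pi$, the variety $X$ has a $k_w$-point because it contains $W$. For $w\in\Pi$ we have $\ev_w(X(k_w))=B_w\neq\emptyset$. Moreover, $X$ has closed points of degrees $2$ and $3$. This proves (1).

Proposition \ref{prop:lefschetz} identifies $\Br(X)/\Br(k)$ with $A$, in such a way that
\[
\beta_X\bigl((x_w)_w\bigr)=\sum_w\ev_w(x_w).
\]
The terms with $w\notin\Pi$ vanish by Proposition \ref{prop:ev}(2). Those with $w\in\Pi$ and $w\ne w_0$ vanish because $B_w=\{0\}$. Hence the image of $\beta_X$ is $\ev_{w_0}(X(k_{w_0}))=B$, which proves (2).

Finally, if $0\in B$ then $1\in W(k)\subset X(k)$. If $0\notin B$, then $X(k)=\emptyset$, since $\beta_X$ vanishes on $X(k)$.
\end{proof}

\begin{remark}
A subgroup $A'\subset A$ obstructs the existence of a rational point on $X$ exactly when no element of $B$ vanishes on $A'$. Given a non-zero subgroup $A_0\subset A$, let $B$ be the set of characters which are non-zero on $A_0$. Then $A'$ gives an obstruction if and only if it contains $A_0$.
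\end{remark}

\subsection{Open questions}
The varieties above have large Picard rank, and repeating weights does not change it.

\begin{question}
Does Theorem \ref{main1} remain true if one requires $\Pic(X)\cong\ZZ$?
\end{question}

Our Brauer classes become trivial over $\bar k$, and by Proposition \ref{prop:H1} they need a non-cyclic Galois group. The construction therefore says nothing about the following question, where the example of \cite{OR} settles the case $p=2$ over $\CC$.

\begin{question}
Let $k$ be $\CC$ or a finite field. For which primes $p$ is there a Fano variety over $k$ whose Brauer group has an element of order $p$?
\end{question}

\end{document}
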